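\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\VDF}{\mathrm{VDF}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
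\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\sq}{\mathrel{\square}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Imaginaries and metastability in existentially closed\\
valued differential fields, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rideau's theorem that Scanlon's theory of
existentially closed valued differential fields has dense definable types,
eliminates imaginaries in the geometric sorts, has the invariant extension
property and is metastable. Definable types are built one monomial at a time,
from balls whose centres and radii range over a finite-dimensional vector
space. This replaces the germs of ball-valued functions used in earlier proofs.
\end{abstract}

Scanlon \cite{Sca} identified the existentially closed equicharacteristic zero
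valued fields with a derivation $\partial$ satisfying $v(\partial x)\geq v(x)$,
and showed that their theory, $\VDF$, eliminates quantifiers. For algebraically
closed valued fields ($\ACVF$), Haskell, Hrushovski and Macpherson classified
the imaginaries by means of the \emph{geometric sorts} \cite{HHM06}. They also
proved \emph{metastability} \cite{HHM08}: roughly, over a suitable base, a type
is controlled by its traces on the value group and on the stable sets. Rideau
\cite{Rid} established both results for $\VDF$. We reprove his theorem
(Theorem~\ref{thm:main}) by a more elementary route.

The hard step is the density of definable types: a non-empty definable set
should contain a type definable over the algebraic closure of its code. In
\cite{Rid}, one passes from $x$ to $(x,\partial x,\partial^2x,\ldots)$ and
builds an $\ACVF$-type one coordinate at a time. Each coordinate is placed
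generically in a finite set of balls depending definably on the previous ones.
Families of such functions must be made irreducible and closed under several
operations, and a reparametrisation theorem is needed to show that the germs of
their radii are internal to the value group. A theorem of Rideau and Simon
\cite{RS} then shows that the resulting type is definable in $\ACVF$. The
density theorem has since been improved and extended by Hils and Rideau-Kikuchi
\cite[Section~3]{HRK} and by Rideau-Kikuchi and Vicar\'ia
\cite[Section~4]{RKV}. These proofs also go through germs of definable
functions.

We induct on monomials instead of coordinates. Suppose that a partial type
already compares the valuations of all elements of a finite-dimensional space
$V$ of differential polynomials, and let $y$ be a new monomial. To treat
$V+Ky$, it is enough to decide the conditions
\[
v(y-f)\geq v(g)\quad\text{and}\quad v(y-f)>v(g),\qquad f,g\in V.
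\]
These behave like single balls: any two are nested or disjoint. As $V$ has
finite dimension, their radii lie in finitely many cosets of the value group,
and the branches at a node are indexed by a finite-dimensional space over the
residue field. So the two finiteness properties that the construction needs
come from linear algebra. No roots of polynomials are taken, and finite sets of
conjugate ball-valued functions never appear.

Several ingredients are borrowed. Quantifiable types, the descent through
finitely branching balls and the role of $\exists^\infty$ come from \cite{Rid}.
Deducing elimination of imaginaries from density, and coding a definable type
by valued vector spaces of polynomials, are ideas of Hrushovski \cite{Hru} and
Johnson \cite{Joh}. To our knowledge, what is new is the use of these spaces to
\emph{construct} the type. Our proof of stable domination adapts the separated
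basis argument of \cite[Chapter~12]{HHM08}, and the generic bases of lattices
come from the same authors. It needs neither the metastability of $\ACVF$ nor
the analysis of the leading term structure and its imaginaries used in
\cite{Rid}. No lemma of \cite{Rid,RS,HRK,RKV} is used. We do not reprove the
auxiliary criterion of \cite{Rid} for $C$-minimal expansions of $\ACVF$, since
our method relies on polynomials being linear in their coefficients.

Section~\ref{sec:background} lists the results that we quote and states the
theorem. Section~\ref{sec:meta} produces metastability bases.
Section~\ref{sec:balls}, which does not depend on Section~\ref{sec:meta},
contains the inductive step described above. Section~\ref{sec:density} deduces
the density of definable types, and Section~\ref{sec:EI} the elimination of
imaginaries and the invariant extension property.

\part*{Valued differential fields and stable domination}

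\section{Background and main result}\label{sec:background}

\subsection{Valued differential fields}

We write $K$ for the field, $\Oo$ for its valuation ring, $\m$ for the maximal
ideal, $k$ for the residue field and $\Gamma$ for the value group. Let
$\rv:K^\times\to\RV=K^\times/(1+\m)$ be the projection. We identify $k^\times$
with a subgroup of $\RV$, and write $\RV_\gamma$ for the set of elements of
value $\gamma$. The ring of differential polynomials in $x$ over $K$ is
$K\{x\}$.

The axioms of $\VDF$ say the following. The derivation is \emph{contractive},
that is, $v(\partial x)\geq v(x)$. The residue field is differentially closed
of characteristic zero. The value group is non-trivial and divisible, and each
of its elements is the value of a constant. Finally, $K$ is
\emph{$\partial$-Henselian}: if $P\in\Oo\{x\}$ is in one variable, $a\in\Oo$,
$v(P(a))>0$ and some partial derivative of $P$ is a unit at $a$, then $P$ has a
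zero in $a+\m$. The valued field underlying a model is a model of $\ACVF$.

We work in a monster model $\U$ of $\VDF$, imaginaries included. Thus $\dcl$,
$\acl$ and types are taken in $\U^{\mathrm{eq}}$, and ``definable'' allows
parameters. Parameter sets, tuples and submodels are small, and tuples may be
infinite. The symbols $K$, $k$, $\Gamma$, $\RV$ denote the points of $\U$, and
$K(N)$, $k(N)$, \ldots\ denote those of a submodel $N$.

\begin{theorem}[Scanlon {\cite[Theorem~7.1]{Sca}}]\label{thm:QE}
The theory $\VDF$ is complete. It eliminates quantifiers in the language of
differential rings with the relation $v(x)\leq v(y)$. It also does so in the
language with sorts for the differential fields $K$ and $k$ and for
$\Gamma\cup\{\infty\}$, linked by $v$ and by the map
$(x,y)\mapsto\res(x/y)$, taken to be $0$ where undefined.
\end{theorem}

\begin{corollary}\label{cor:QE}\leavevmode
\begin{enumerate}
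\item Let $F$ be a differential subfield of a model. Every $F$-definable subset
of $k^n\times\Gamma^m$ is a finite union of products $Y\times Z$, with $Y$
definable over $\res(F)$ in the differential field $k$ and $Z$ definable over
$v(F^\times)$ in the ordered group $\Gamma$.
\item Let $S$ be $k$ or $\Gamma$. In a definable family of maps from subsets of
$S^n$ to an imaginary sort, the images that are finite have bounded size.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is read off the three-sorted quantifier-free formulas. For the same
reason, in (ii) the equivalence relations ``having the same image'' belong to a
family definable in the differential field $k$, or in the ordered group
$\Gamma$. Both structures eliminate imaginaries and $\exists^\infty$. For $k$
see \cite{Mar}. For $\Gamma$ this follows from o-minimality, after naming a
non-zero element.
\end{proof}

A valued field is \emph{maximally complete} if every chain of balls has
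non-empty intersection. If $L\subseteq K$ is a subfield, elements
$f_1,\ldots,f_m\in K^\times$ are \emph{separated over $L$} if
$v(\sum c_jf_j)=\min_jv(c_jf_j)$ for all $c_j\in L$.

\begin{proposition}\label{prop:max}\leavevmode
\begin{enumerate}
\item Every small set is contained in a small maximally complete model
$C\prec\U$.
\item For such a $C$, every finite-dimensional $K(C)$-subspace of $K$ has a
basis which is separated over $K(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (ii) is Baur's theorem \cite{Bau}, which holds for any extension of a
maximally complete field. Part (i) goes back to \cite{Sca}, and we derive it
from \cite{ADH}. Let $M$ be a small model containing the set. Since
$\partial\m\subseteq\m$ and the derivation of $k(M)$ is non-trivial, $M$ has a
maximally complete immediate extension $C$ in which $\partial\m\subseteq\m$
\cite[Corollary~6.9.5]{ADH}, and hence $\partial\Oo\subseteq\Oo$
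\cite[Lemma~4.4.2]{ADH}. Each non-zero element of $C$ is a constant times a
unit, so the derivation is contractive. As $C$ is maximally complete and linear
differential equations are solvable in its residue field, $C$ is
$\partial$-Henselian \cite[Corollary~7.0.2]{ADH}. So $C\models\VDF$, and $C$
embeds elementarily in $\U$ over $M$ by Theorem~\ref{thm:QE}.
\end{proof}

\subsection{Elimination of imaginaries}

The \emph{geometric sorts} are $K$ and, for each $n\geq1$, the set $S_n$ of
lattices $g\Oo^n$ with $g\in\GL_n(K)$ and the set $T_n$ of pairs
$(\Lambda,\xi)$ with $\Lambda\in S_n$ and $\xi\in\Lambda/\m\Lambda$. A tuple
from these sorts is called \emph{geometric}. We write $\code X$ for the
canonical parameter of a definable set $X$.

\begin{theorem}[{\cite[Theorem~1.0.1]{HHM06}}]\label{thm:HHM}
The theory $\ACVF$ eliminates imaginaries in the geometric sorts.
\end{theorem}

In particular, let $Z$ be a set of geometric tuples definable without the
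derivation. Then there is a finite geometric tuple $z$ such that an
automorphism of $\U$ preserves $Z$ if and only if it fixes $z$. We call $z$ a
\emph{geometric code} of $Z$.

\subsection{Metastability}

For a small set $B$, let $\St_B$ be the structure whose sorts are the
$B$-definable stable, stably embedded sets, with all $B$-definable relations.
It is stable and stably embedded \cite[Chapter~3]{HHM08}. We write $\ind$ for
forking independence in $\St_B$, and put $\St_B(D)=\St_B\cap\dcl(BD)$. The
trace on $\St_B$ of a $BD$-definable set has its code in $\St_B(D)$. So, for
every tuple $s$ from $\St_B$,
\begin{equation}\label{eq:se}
\tp(s/B\,\St_B(D))\vdash\tp(s/BD).
\end{equation}
Taking a non-forking extension, we find for any $D'$ a tuple $s'$ with
\begin{equation}\label{eq:ext}
s'\equiv_{BD}s\quad\text{and}\quad s'\ind_{\St_B(D)}\St_B(D').
\end{equation}
The set $k$ is a sort of $\St_B$ by Corollary~\ref{cor:QE}(i). So is the
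$k^\times$-torsor $\RV_\gamma$, for every $\gamma\in\Gamma\cap\dcl(B)$.

\begin{definition}
Let $\sigma$ enumerate $\St_B(a)$. The type $\tp(a/B)$ is \emph{stably
dominated} if, for every $E$ with $\sigma\ind_B\St_B(E)$, we have
$\tp(E/B\sigma)\vdash\tp(E/Ba)$. Equivalently, for every such $E$, we have
$\tp(a/B\sigma)\vdash\tp(a/B\sigma E)$.
\end{definition}

\begin{definition}
A theory has the \emph{invariant extension property} if every type over a set
$A=\acl(A)$ extends to an $\Aut(\U/A)$-invariant global type. A
\emph{metastability basis} is a set $C$ such that, for every tuple $a$, the
type of $a$ over $C\cup(\Gamma\cap\dcl(Ca))$ is stably dominated. The theory is
\emph{metastable} over the stably embedded set $\Gamma$ if it has the invariant
extension property and every small set lies in a metastability basis.
\end{definition}

\subsection{The theorem}

\begin{theorem}[Rideau \cite{Rid}]\label{thm:main}
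In the geometric sorts, the theory $\VDF$ has the following properties.
\begin{enumerate}
\item Every non-empty definable set $X$ contains a global
$\acl(\code X)$-definable type.
\item It eliminates imaginaries.
\item It has the invariant extension property.
\item It is metastable over $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i), (ii) and (iii) are Theorem~\ref{thm:density},
Corollary~\ref{cor:EI} and Corollary~\ref{cor:IE}. Part (iv) follows from (ii),
(iii) and Propositions~\ref{prop:max}(i) and~\ref{prop:meta}.
\end{proof}

\section{Metastability bases in $\VDF$}\label{sec:meta}

In this section, $C\prec\U$ is a small maximally complete model. We show that
it is a metastability basis. The main point is that separated tuples remain
separated over independent parameters (Lemma~\ref{lem:sep}).

\begin{lemma}\label{lem:RV}
For every small $H\subseteq\Gamma$, we have $\RV\cap\acl(CH)=\RV(C)$.
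\end{lemma}

\begin{proof}
Let $\xi\in\RV\cap\acl(CH)$. Let $t$ be any constant with $v(t)=v(\xi)$, chosen
in $C$ if $v(\xi)\in\Gamma(C)$. The differential field $F=K(C)(t)$ has residue
field $k(C)$. Indeed, if $v(t)\notin\Gamma(C)$, the non-zero terms of a
polynomial in $t$ over $K(C)$ have distinct values, as $\Gamma(C)$ is
divisible. By Corollary~\ref{cor:QE}(i), a finite $FH$-definable subset of $k$
is definable over $k(C)$, and so is contained in $k(C)$. Hence
$\xi/\rv(t)\in k(C)$.

If $v(\xi)\in\Gamma(C)$, we are done. Otherwise the same holds with $\lambda t$
in place of $t$, for every constant $\lambda$ of value $0$. All such $\lambda$
then have their residue in the small set $k(C)$. This contradicts saturation,
because the non-zero rationals already have infinitely many residues.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $H\subseteq\Gamma$, let $B=C\cup H$ and let $N$ be a model containing $B$.
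Let $f_1,\ldots,f_m$ be separated over $K(C)$, with values in $H$, and put
$r_j=\rv(f_j)$. If $(r_j)_j\ind_B\St_B(N)$, then $f_1,\ldots,f_m$ are separated
over $K(N)$.
\end{lemma}

\begin{proof}
Suppose not. Keeping only the terms of least value in an offending sum, we find
a non-empty set $J$ and $n_j\in K(N)^\times$, for $j\in J$, such that the
$n_jf_j$ have the same value and their sum has a larger one. Take $J$ minimal,
and assume that $1\in J$ and $n_1=1$. The tuple $\nu=(\rv(n_j))_{j\in J}$ solves
\begin{equation}\label{eq:rel}
\nu_1=1,\qquad \nu_j\in\RV_{v(f_1)-v(f_j)},\qquad
\sum_{j\in J}\nu_jr_j/r_1=0\ \text{ in }k.
\end{equation}
It is the only solution in $N$. For if $(\rv(n_j'))_j$ were another, the
elements $n_j-n'_j$ with $\rv(n_j)\neq\rv(n'_j)$ would give a relation of the
same kind on a non-empty subset of $J\setminus\{1\}$.

Now \eqref{eq:rel} is a formula of $\St_B$ in $\nu$ and $(r_j)_j$. By
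independence, $\tp((r_j)_j/\St_B(N))$ is definable over $\acl(B)$. So $\nu$ is
the unique solution in $N$ of a formula over $\acl(B)$, and $\nu\in\acl(B)$. By
Lemma~\ref{lem:RV} we may take the $n_j$ in $K(C)$. This contradicts
separatedness over $K(C)$.
\end{proof}

The next lemma reduces geometric tuples to the sorts $K$ and $k$ without
creating new values.

\begin{lemma}\label{lem:lift}
For every geometric tuple $a$, there are tuples $b$ from $K$ and $\alpha$ from
$k$ such that $a\in\dcl(b\alpha)$ and
$\Gamma\cap\dcl(Cab)=\Gamma\cap\dcl(Ca)$.
\end{lemma}

\begin{proof}
In an elementary extension of $\U$, let $u$ be an $n\times n$ matrix over the
valuation ring whose entries have differentially independent residues over $k$.
For $P\in K\{x\}$, the value $v(P(u))$ is the least value of a coefficient of
$P$. So $\eta=\tp(u/\U)$ does not depend on $u$, by Theorem~\ref{thm:QE}, and is
$\Aut(\U)$-invariant. Moreover $\Gamma$ is still the set of values definable
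over $\U u$, by Corollary~\ref{cor:QE}(i). If $g\in\GL_n(\Oo)$, the residues of
the entries of $gu$ are again differentially independent, so $gu\models\eta$.

For a lattice $\Lambda=h\Oo^n$, the type $\eta_\Lambda=\tp(hu/\U)$ therefore
depends only on $\Lambda$. It is $\Aut(\U/\Lambda)$-invariant and concentrates
on bases of $\Lambda$. Let $D$ be a set over which $\Lambda$ is defined, and
let $\theta$ be a $D$-definable map to $\Gamma$. Then
$\eta_\Lambda\vdash\theta(x)=\gamma$ for some $\gamma\in\Gamma$, and
$\gamma\in\dcl(D)$ by invariance. So adjoining a realisation of
$\eta_\Lambda|D$ to $D$ does not change $\Gamma\cap\dcl(D)$.

Starting from $D=Ca$, adjoin in this way, one after another, a basis of every
lattice occurring in $a$. Let $b$ consist of these bases and of the field
coordinates of $a$. For each coordinate $(\Lambda,\xi)\in T_n$ of $a$, put in
$\alpha$ the coordinates of $\xi$ in the chosen basis of $\Lambda$.
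\end{proof}

\begin{proposition}\label{prop:meta}
Let $a$ be a geometric tuple, let $H=\Gamma\cap\dcl(Ca)$ and let $B=C\cup H$.
Then $\tp(a/B)$ is stably dominated.
\end{proposition}

\begin{proof}
Let $\sigma$ enumerate $\St_B(a)$ and suppose that $\sigma\ind_B\St_B(E)$. Take
$b$ and $\alpha$ as in Lemma~\ref{lem:lift}, and let $F$ be the differential
field generated by $b$ over $K(C)$. Let $s$ enumerate $\alpha$ and
$\rv(F^\times)$. Since $v(F^\times)\subseteq H$, the tuple $s$ lies in $\St_B$.

By \eqref{eq:ext}, after conjugating $b\alpha s$ over $Ba$, we may assume that
$s\ind_\sigma\St_B(E)$. Then $s\ind_B\St_B(E)$ by transitivity. Let $N$ be a
model containing $BE$. By \eqref{eq:ext} again, after conjugating $N$ over
$BE$, we may assume that $s\ind_B\St_B(N)$.

Let $a'\equiv_{B\sigma}a$. By \eqref{eq:se}, applied with $D=a$, we have
$a'\equiv_{B\sigma s}a$. Choose $b'$ with $a'b'\equiv_{B\sigma s}ab$.

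\begin{claim}
For every $P\in K(N)\{x\}$, the elements $P(b)$ and $P(b')$ are both zero or
have the same image in $\RV$.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:max}(ii), there are $F_1,\ldots,F_m\in K(C)\{x\}$ such
that the $F_j(b)$ form a separated basis of the $K(C)$-span of the monomials of
$P$ evaluated at $b$. Expanding these monomials in this basis, and using
$b'\equiv_Cb$, we find $n_j\in K(N)$ with
\[
P(b)=\sum_jn_jF_j(b)\quad\text{and}\quad P(b')=\sum_jn_jF_j(b').
\]
We may assume that some $n_j$ is non-zero. Each $\rv(F_j(b))$ is an entry of
$s$, so it equals $\rv(F_j(b'))$. Hence
\[
v(P(b)-P(b'))>\min_jv(n_jF_j(b))=v(P(b)),
\]
where the equality is Lemma~\ref{lem:sep}.
\end{proof}

By the claim and three-sorted quantifier elimination, $b'\alpha\equiv_Nb\alpha$.
The same $\emptyset$-definable functions give $a$ from $b\alpha$ and $a'$ from
$b'\alpha$, so $a'\equiv_Na$. Likewise, the same $B$-definable functions give
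$\sigma$ from $a$ and from $a'$. Thus $a'\equiv_{N\sigma}a$, and in particular
$a'\equiv_{B\sigma E}a$.
\end{proof}

\part*{Definable types and imaginaries}

\section{Quantifiable types and linear balls}\label{sec:balls}

Let $A=\acl(A)$ be a small set and let $x$ be a finite tuple of field
variables. The following notion is taken from \cite{Rid}.

\begin{definition}
A consistent partial type $\pi(x)$ over $\U$ is \emph{$A$-quantifiable} if, for
every formula $\varphi(x,z)$, the set $\{d:\pi\vdash\varphi(x,d)\}$ is
$A$-definable.
\end{definition}

Let $V\subseteq K\{x\}$ be the span of $n$ differential monomials. Taking
coefficients identifies $V$ with $K^n$, and evaluation is then
$\emptyset$-definable. We say that $\pi$ \emph{decides} $V$ if, for all
$f,g\in V$, it implies $v(f(x))\geq v(g(x))$ or the negation of this formula.
The aim of this section is the following inductive step.

\begin{proposition}\label{prop:step}
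Let $\pi$ be $A$-quantifiable and decide $V$, and let $y$ be a further
monomial. Then some $A$-quantifiable $\pi'\supseteq\pi$ decides $V+Ky$.
\end{proposition}

We fix $\pi$, $V$ and $y$ as in the statement. Let $\Omega$ be the set of
realisations of $\pi$ in a $|\U|^+$-saturated elementary extension of $\U$. Fix
$x_0\in\Omega$ and put $w(f)=v(f(x_0))$ for $f\in V$. Since $\pi$ decides $V$,
an inequality between $w(f)$ and $w(g)$ holds if and only if the corresponding
inequality holds at every point of $\Omega$. The dimension of $V$ is used only
through the next lemma.

\begin{lemma}\label{lem:linear}\leavevmode
\begin{enumerate}
\item The set $w(V)\setminus\{\infty\}$ is a union of at most $n$ cosets of
$\Gamma$.
\item If $w(g)<\infty$, the $k$-vector space
$\{h\in V:w(h)\geq w(g)\}/\{h\in V:w(h)>w(g)\}$ has dimension at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vectors whose values are finite and lie in distinct cosets are linearly
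independent, by the ultrametric inequality. So are vectors with independent
images in the quotient of (ii): divide a linear relation by a coefficient of
least value and reduce it.
\end{proof}

\begin{definition}
For $f,g\in V$ and $\square\in\{\geq,>\}$, let
\[
\Ball_\square(f,g)=\{x\in\Omega: v(y(x)-f(x))\sq v(g(x))\}.
\]
A \emph{ball} is a non-empty set of this form, or $\Omega$ itself.
\end{definition}

When $V$ is the space $K\cdot1$ and $y$ is a variable, these are the traces on
$\Omega$ of the usual balls. In general, since $\pi$ is $A$-quantifiable, an
inclusion between Boolean combinations of balls and of instances of a given
formula is an $A$-definable condition on their parameters. In particular, the
balls form an $A$-definable set of imaginaries, on which inclusion is
$A$-definable.

\begin{lemma}\label{lem:tree}
Let $b=\Ball_\square(f,g)$ and $b'=\Ball_{\square'}(f',g')$ be balls.
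\begin{enumerate}
\item If $b$ and $b'$ meet, then one contains the other.
\item If $b\subseteq b'$, then $b'$ can be written with centre $f$.
\item If $b$ and $b'$ are disjoint, then $w(f-f')<\infty$ and
$b\subseteq\Ball_>(f,f-f')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ decides $V$, one of the conditions $\gamma\sq v(g(x))$ and
$\gamma\sq' v(g'(x))$ on a value $\gamma$ implies the other, uniformly in
$x\in\Omega$. So balls with a common centre are nested. Also, by the
ultrametric inequality,
\begin{equation}\label{eq:centre}
w(f-f')\sq w(g)\quad\Longrightarrow\quad\Ball_\square(f,g)=\Ball_\square(f',g).
\end{equation}

Suppose that $b$ and $b'$ meet, and that the second condition implies the
first. Evaluating at a common point gives $w(f-f')\sq w(g)$. So
$b=\Ball_\square(f',g)\supseteq b'$. Symmetrically, if the first condition
implies the second, then $b'=\Ball_{\square'}(f,g')\supseteq b$. This proves
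(i). It also proves (ii), because in the former case $b\subseteq b'$ forces
$b=b'$.

For (iii), suppose that $v(y(x)-f(x))\leq v(f(x)-f'(x))$ for some $x\in b$.
Then $w(f-f')\sq w(g)$. By \eqref{eq:centre}, $b$ and $b'$ have a common
centre, so they are nested, a contradiction.
\end{proof}

We can now choose the ball whose generic type will extend $\pi$. The descent
below follows the one in \cite{Rid}.

\begin{lemma}\label{lem:descent}
Some $A$-definable ball is not a finite union of proper subballs.
\end{lemma}

\begin{proof}
Suppose that an $A$-definable ball $b$ is the union of proper subballs
$b_1,\ldots,b_r$, with $r$ minimal. By Lemma~\ref{lem:tree}(i), the $b_i$ are
pairwise disjoint. Every proper subball of $b$ lies in some $b_i$: otherwise it
would be the union of at least two of them, and $r$ would not be minimal. So
the $b_i$ are the maximal proper subballs of $b$. They form a finite
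$A$-definable set, so each is $A$-definable, as $A=\acl(A)$. Moreover, the
balls containing $b_1$ are $b_1$ and those containing $b$.

If the lemma fails, we can repeat this indefinitely, starting from $\Omega$.
For every $\ell\geq1$ we obtain a ball contained in exactly $\ell$ balls.

By Lemma~\ref{lem:linear}(i), fix $g_1,\ldots,g_n\in V$ whose values meet every
coset of $\Gamma$ in $w(V)\setminus\{\infty\}$. By Lemma~\ref{lem:tree}(ii), a
ball containing a given ball with centre $f$ is $\Omega$, or
$\Ball_\geq(f,0)$, or $\Ball_\square(f,cg_i)$ for some $c\in K^\times$, $i$ and
$\square$. The last set depends on $c$ only through $v(c)$. So, with at most
two exceptions, the balls containing a given ball form the union of the images
of $2n$ maps defined on subsets of $\Gamma$. These maps vary in a definable
family. By Corollary~\ref{cor:QE}(ii), the number of such balls is bounded
whenever it is finite. This is a contradiction.
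\end{proof}

The residue field provides the bound which keeps that generic type
quantifiable.

\begin{lemma}\label{lem:bound}
Let $b$ be a ball and $\varphi(x,z)$ a formula, and put
$Y_d=\{x\in b:\neg\varphi(x,d)\}$. There is an integer $\ell$ such that, for
every $d$ in $\U$, if finitely many proper subballs of $b$ cover $Y_d$, then at
most $\ell$ of them are needed.
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_r$ be proper subballs of $b$ covering $Y_d$, with $r$ minimal.
We may assume that $r\geq2$. The $b_i$ are pairwise disjoint. Let $f_i$ be a
centre of $b_i$, and number the balls so that $g=f_1-f_2$ has the least value
among the $f_i-f_j$ with $i\neq j$. By Lemma~\ref{lem:tree}(iii),
$w(g)<\infty$ and $b_i\subseteq b_i':=\Ball_>(f_i,g)$.

For this fixed $g$, two sets of the form $\Ball_>(f,g)$ are equal or disjoint.
The balls $b_1'$ and $b_2'$ are disjoint and both meet $b$. So no $b_i'$
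contains $b$, and every $b_i'$ is a proper subball of $b$. By minimality of
$r$, the $b'_i$ are distinct and all meet $Y_d$. They cover $Y_d$, and
$w(f_i-f_1)\geq w(g)$. Therefore $r$ is exactly the number of sets
\[
\Ball_>(f_1+h,g),\qquad h\in V,\ w(h)\geq w(g),
\]
that meet $Y_d$.

Let $h_1,\ldots,h_n\in V$ lift a spanning family of the quotient in
Lemma~\ref{lem:linear}(ii). The sets above are the
$\Ball_>(f_1+\sum_jc_jh_j,\,g)$ with $c\in\Oo^n$, and such a set depends only
on $\res(c)\in k^n$. So $r$ is the size of the image of a map defined on a
subset of $k^n$. These maps form a definable family with parameters
$d,f_1,g,h_1,\ldots,h_n$, and Corollary~\ref{cor:QE}(ii) bounds $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $b$ be given by Lemma~\ref{lem:descent}. Let $\pi'$ be $\pi$ together with
the formulas saying that $x$ lies in $b$ and in no proper subball of $b$. It is
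consistent by compactness. Again by compactness, $\pi'\vdash\varphi(x,d)$ if
and only if finitely many proper subballs of $b$ cover $Y_d$. By
Lemma~\ref{lem:bound}, this is an $A$-definable condition on $d$. So $\pi'$ is
$A$-quantifiable.

A ball contains $b$, is disjoint from $b$ or is a proper subball of $b$. Hence
$\pi'$ decides membership in every $\Ball_\square(f,g)$. Each element of
$(V+Ky)\setminus V$ is a non-zero multiple of some $y-f$. So $\pi'$ decides all
inequalities between $v(P)$ and $v(Q)$ when $P,Q\in V+Ky$ and at least one of
them lies in $V$.

If neither lies in $V$, write $Q=cP+g$ with $c\in K^\times$ and $g\in V$. At
every point, the ultrametric inequality gives
\[
v(Q)\geq v(P)\quad\Longleftrightarrow\quad
\begin{cases}
v(g)\geq v(P)&\text{if }v(c)\geq0,\\
v(Q)\geq v(g/c)&\text{if }v(c)<0.
\end{cases}
\]
In the second case, use $P=Q/c-g/c$ and note that $v(Q/c)>v(Q)$ unless $Q$
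vanishes, in which case both sides hold. The inequalities on the right have
already been decided.
\end{proof}

\begin{remark}
The only property of $\VDF$ used in this section is
Corollary~\ref{cor:QE}(ii). Proposition~\ref{prop:step} therefore holds in
every expansion of a valued field with that property, with arbitrary
$A$-definable functions in place of the monomials.
\end{remark}

\section{Density of definable types}\label{sec:density}

\begin{theorem}\label{thm:density}
Let $X$ be a non-empty definable set and let $A=\acl(\code X)$. Then $X$
contains a global $A$-definable type.
\end{theorem}

\begin{proof}
The sort of $X$ is the image of a $\emptyset$-definable subset of some $K^m$
under a $\emptyset$-definable map. The image of an $A$-definable type under
this map is $A$-definable. So we may assume that $X\subseteq K^m$.

Enumerate the differential monomials in $x$ as $(y_i)_{i<\omega}$, and let
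$V_i$ be the span of the $y_j$ with $j<i$. The partial type $\pi_0=\{x\in X\}$
is $A$-quantifiable and decides $V_0=0$. By Proposition~\ref{prop:step}, there
is an increasing chain of $A$-quantifiable partial types $\pi_i$ such that
$\pi_i$ decides $V_i$. Let $p$ be their union.

Let $\varphi(x,z)$ be a formula. We may assume that $z$ consists of field
variables. By Theorem~\ref{thm:QE}, $\varphi$ is equivalent to a Boolean
combination of formulas $v(P(x,z))\geq v(Q(x,z))$, where $P$ and $Q$ are
differential polynomials over $\mathbb Z$. There is an $i$ such that all the
$P(x,d)$ and $Q(x,d)$ lie in $V_i$, whatever $d$ is. So $\pi_i$ decides every
instance of $\varphi$. It follows that $p$ is complete, and that
\[
\{d:p\vdash\varphi(x,d)\}=\{d:\pi_i\vdash\varphi(x,d)\}
\]
is $A$-definable.
\end{proof}

\section{Imaginaries and invariant extensions}\label{sec:EI}

It remains to code definable types. We use the method of \cite{Hru,Joh}. A
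separated basis shows directly that the relevant data are definable without the
derivation, which takes the place of the appeal to \cite{RS}.

\begin{proposition}\label{prop:code}
Let $p$ be a global definable type concentrating on $K^m$. There is a countable
geometric tuple $z$ such that an automorphism of $\U$ fixes $p$ if and only if
it fixes $z$.
\end{proposition}

\begin{proof}
With $V_i$ as in the previous section, let
\[
R_i=\{(f,g)\in V_i^2:p\vdash v(f(x))\leq v(g(x))\}\subseteq K^{2i}.
\]
By Theorem~\ref{thm:QE}, an automorphism fixes $p$ if and only if it preserves
every $R_i$. So it suffices to show that each $R_i$ is definable without the
derivation, and to let $z$ list their geometric codes.

By Proposition~\ref{prop:max}(i), $p$ is definable over a maximally complete
model $C$. Let $a\models p|C$. By Proposition~\ref{prop:max}(ii), $V_i(C)$ has a
basis $f_1,\ldots,f_i$ such that the non-zero $f_j(a)$ are separated over
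$K(C)$. To obtain it, lift a separated basis of the image of evaluation at $a$,
and add a basis of the kernel. Then
\[
p\vdash v\Bigl(\sum_jc_jf_j(x)\Bigr)=\min_jv(c_jf_j(x))
\]
for all $c\in K(C)^i$. This is a $C$-definable condition on $c$ and
$C\prec\U$, so it holds for all $c\in K^i$.

Consequently, $(\sum_jc_jf_j,\sum_ld_lf_l)\in R_i$ if and only if there is a
$j$ such that, for all $l$,
\[
p\vdash v(c_j)+v(f_j(x))\leq v(d_l)+v(f_l(x)).
\]
For fixed $j$ and $l$, this is a definable condition on $(v(c_j),v(d_l))$. By
Corollary~\ref{cor:QE}(i), it is definable in the ordered group. Hence $R_i$ is
definable in the valued field.
\end{proof}

\begin{corollary}\label{cor:EI}
The theory $\VDF$ eliminates imaginaries in the geometric sorts.
\end{corollary}

\begin{proof}
Let $e$ be an imaginary. Choose a $\emptyset$-definable map $\theta$ on a
subset of some $K^m$ with $e$ in its image. By Theorem~\ref{thm:density},
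$\theta^{-1}(e)$ contains an $\acl(e)$-definable type $p$. Let $z$ be given by
Proposition~\ref{prop:code}. Then $z\in\acl(e)$. An automorphism fixing $z$
fixes $p$, and hence $e$, since $p\vdash\theta(x)=e$. So $e=\chi(z_0)$ for some
finite subtuple $z_0$ of $z$ and some $\emptyset$-definable map $\chi$.

Let $Z$ be the finite set of conjugates of $z_0$ over $e$. The map $\chi$ is
constant on $Z$, with value $e$, so an automorphism preserves $Z$ if and only
if it fixes $e$. Being finite, $Z$ is definable without the derivation. Its
geometric code is interdefinable with $e$.
\end{proof}

\begin{corollary}\label{cor:IE}
The theory $\VDF$ has the invariant extension property.
\end{corollary}

\begin{proof}
Let $A=\acl(A)$ and let $q(x)$ be a type over $A$. Let $\Sigma(x)$ consist of
the formulas $\varphi(x,d)\leftrightarrow\varphi(x,d')$ with $d\equiv_Ad'$. By
Theorem~\ref{thm:density}, every formula of $q$ belongs to a global
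$A$-definable type, and such a type contains $\Sigma$. By compactness,
$q\cup\Sigma$ is consistent. Any completion is an $\Aut(\U/A)$-invariant
extension of $q$.
\end{proof}

\end{document}
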